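\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\newcommand{\nc}{\newcommand}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\nc{\ZZ}{\mathbb{Z}}\nc{\QQ}{\mathbb{Q}}\nc{\CC}{\mathbb{C}}
\nc{\Gm}{\mathbb{G}_{\mathrm{m}}}\nc{\bG}{\mathbf{G}}\nc{\rG}{\mathrm{G}}
\nc{\cC}{\mathcal{C}}\nc{\cE}{\mathcal{E}}\nc{\cF}{\mathcal{F}}\nc{\cG}{\mathcal{G}}
\nc{\cK}{\mathcal{K}}\nc{\cL}{\mathcal{L}}\nc{\cN}{\mathcal{N}}\nc{\cO}{\mathcal{O}}
\nc{\cP}{\mathcal{P}}\nc{\cS}{\mathcal{S}}\nc{\cT}{\mathcal{T}}\nc{\cU}{\mathcal{U}}
\nc{\cW}{\mathcal{W}}\nc{\cX}{\mathcal{X}}\nc{\cY}{\mathcal{Y}}\nc{\cZ}{\mathcal{Z}}
\nc{\fF}{\mathfrak{F}}\nc{\fM}{\mathfrak{M}}\nc{\fV}{\mathfrak{V}}\nc{\fX}{\mathfrak{X}}
\nc{\tX}{\tilde{X}}\nc{\hX}{\widehat{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
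\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\SO}{\mathbf{SO}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{\mathbf{Spin}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Smooth families of the horospherical variety of type $\rG_2$]{All smooth families containing the horospherical variety of type $\rG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth proper families, over an arbitrary connected base scheme, that have the horospherical variety of type~$\rG_2$ or the Grassmannian~$\OGr(2,7)$ as a fiber. In any characteristic, equal or mixed, no third variety occurs as a fiber, and the family is \'etale locally induced from an integral version of Kuznetsov's degeneration. We also describe the resulting connected component of the stack of smooth Fano varieties over~$\ZZ$.
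\end{abstract}

\maketitle

\section{Introduction}

Let~$\SS$ be the split octonion algebra over~$\ZZ$, with norm~$q$ and trace~$\tr$, and let~$V = \ker(\tr)$. The group~$\bG = \Aut(\SS)$ is split of type~$\rG_2$ and is contained in~$\SO(V)$. It acts on
\begin{itemize}
\item the $5$-dimensional quadric~$X_1 = \{q = 0\} \subset \P(V)$,
\item the $7$-dimensional Grassmannian~$Y = \OGr(2,V)$ of planes~$U \subset V$ with~$q\vert_U = 0$, and
\item the $5$-dimensional adjoint variety~$X_2 \subset Y$ of planes with~$U \cdot U = 0$.
\end{itemize}
The {\sf horospherical variety of type~$\rG_2$} is the sevenfold~$X \subset \P(\wedge^2V \oplus V)$ swept out by the lines that join a point~$[U] \in X_2$ to a point of~$\P(U) \subset X_1$. These four schemes are smooth over~$\ZZ$ (see~\S\ref{sec:family}), and we keep the same letters for their base changes.

Over~$\CC$ the variety~$X$ comes from Pasquier's classification~\cite{Pas}, and Pasquier and Perrin~\cite[Proposition~2.3]{PP} found that it is a smooth degeneration of~$Y$. Kuznetsov~\cite[Theorem~1.1]{K} made the degeneration explicit over any smooth pointed curve~$(C,0)$: one blows up~$X_2 \times \{0\}$ in~$Y \times C$ and contracts the old central fiber onto~$X_1$. Frassineti and Manivel~\cite{FM} obtained another construction from spinors. In the opposite direction, Hwang and Li~\cite[Theorems~1.5 and~1.6]{HL} used Cartan connections to prove that, in smooth projective families over a complex disc, $Y$ specializes only to~$Y$ or~$X$, and~$X$ only to itself.

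We show that Kuznetsov's construction works over any base and accounts for all families. Let~$\pi \colon \wedge^2\SS \to V$ be the contraction with~$\tr$. The spinor bundle embeds~$Y$ into~$\Gr(2,\SS) \subset \P(\wedge^2\SS)$, and we set
\begin{equation}
\label{eq:cx}
\cX \coloneqq \overline{\big\{ \big((t\xi : \pi(\xi)),\, t\big) \mid [\xi] \in Y,\ t \ne 0 \big\}} \subset \P(\wedge^2\SS \oplus V) \times \AA^1_\ZZ.
\end{equation}
This scheme is smooth over~$\AA^1$, with fiber~$X$ at~$t = 0$ and~$Y$ elsewhere. For a function~$a$ on a scheme~$B$ we write~$\cX_a \to B$ for its pullback along~$a \colon B \to \AA^1$.

\begin{theorem}
\label{thm:main}
Let~$B$ be a connected scheme and let~$\fX \to B$ be a smooth proper morphism of schemes. If one geometric fiber is isomorphic to~$X$ or~$Y$, then every geometric fiber is isomorphic to~$X$ or~$Y$, and \'etale locally on~$B$ we have~$\fX \cong \cX_a$ for some function~$a$.
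\end{theorem}

No assumption is made on the residue characteristics; $2$ and~$3$ are allowed. The proof does not use~\cite{HL}, so over~$\CC$ it also gives an algebraic proof of the two specialization theorems quoted above.

To glue the local models we need their isomorphisms. Let~$\cG \to \AA^1$ be the N\'eron blowup~\cite{MRR} of~$\SO(V) \times \AA^1$ in the subgroup~$\bG \times \{0\}$. It is a smooth affine group scheme, equivariant for the scaling action of~$\Gm$ on~$\AA^1$.

\begin{theorem}
\label{thm:stack}
For functions~$a,b$ on a scheme~$B$, the $B$-isomorphisms~$\cX_a \to \cX_b$ correspond bijectively to the pairs
\begin{equation*}
(\lambda,g) \in \Gm(B) \times \cG_a(B) \qquad\text{with}\qquad b = \lambda a.
\end{equation*}
The families with geometric fibers~$X$ or~$Y$ form a connected component~$\fM$ of the stack of smooth Fano varieties over~$\ZZ$, and~$\fM$ is the classifying stack of the group~$[\cG/\Gm]$ over~$[\AA^1/\Gm]$.
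\end{theorem}

In particular, the local equations~$a = 0$ define a closed subscheme~$D \subset B$, the {\sf degeneration scheme} of the family. It is a Cartier divisor if, for instance, $B$ is integral and some geometric fiber is~$Y$. In this case the classification takes the following form.

\begin{theorem}
\label{thm:blowup}
Let~$D$ be an effective Cartier divisor on a scheme~$B$. The following groupoids are equivalent:
\begin{itemize}
\item families~$\fX \in \fM(B)$ with degeneration scheme~$D$, and
\item pairs~$(\cY,\cZ_2)$ of a smooth proper $B$-scheme and a closed subscheme that are \'etale locally on~$B$ isomorphic to~$(Y \times B,\, X_2 \times D)$.
\end{itemize}
Corresponding objects satisfy~$\Bl_{\cZ_1}(\fX) \cong \Bl_{\cZ_2}(\cY)$, where~$\cZ_1 \subset \fX$ is \'etale locally~$X_1 \times D$.
\end{theorem}

The family of~\cite[Theorem~1.1]{K} is the one attached to~$(Y \times C,\, X_2 \times \{0\})$.

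The main work is to control specializations of~$Y$. As in Hwang--Mok~\cite{HM} and in~\cite{HL}, we study the lines through a general point of the special fiber. In positive characteristic such lines need not be free a priori. Gutt~\cite{Gu} carried out the Hwang--Mok method for cominuscule varieties, a class not containing~$Y$, under a lower bound on the characteristic. Our starting point (Proposition~\ref{prop:key}) is that a rationality argument and a parity argument force these lines to form a smooth quartic scroll, up to normalization, in every characteristic. We then compare the family with a constant one chosen by geometric invariant theory. If the scroll degenerates to order~$m$, we recover from it a $\rG_2$-structure modulo the $m$-th power of the uniformizer.

\section{The family over the integers}
\label{sec:family}

We write~$\P(-)$ for the space of lines. Left multiplication by~$V$ makes~$\SS$ the spinor module of~$\Spin(V)$, so~$\SO(V)$ acts on~$\P(\SS)$ and preserves the quadric~$Q = \{q = 0\}$. The orbit map of~$1 \in \SS$ identifies~$\Spin(V)/\bG$ with~$\{q = 1\}$ over~$\ZZ$, see~\cite[\S2]{AHW}. Dividing by the center we obtain
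\begin{equation}
\label{eq:omega}
\SO(V)/\bG \cong \Omega \coloneqq \P(\SS) \setminus Q.
\end{equation}
Let~$\cU \subset V \otimes \cO_Y$ be the tautological bundle and let~$\cS \subset \SS \otimes \cO_Y$ be the spinor bundle, defined by~$\cU \cdot \cS = 0$. For~$v \in \P(\cU_z)$ and~$w \in \P(\cS_z)$ we denote by~$v \otimes w$ a map~$\cU_z \to \cS_z$ with kernel~$v$ and image~$w$. This is the usual tensor product once~$\det\cU_z$ is trivialized. The next lemma collects standard facts.

\begin{lemma}
\label{lem:spinors}
\textup{(a)} The bundle~$\cS$ is isotropic of rank~$2$, has determinant~$\cO(-1)$, and embeds~$Y$ into~$\Gr(2,\SS)$. Multiplication gives an isomorphism~$\cS^\perp/\cS \cong \Hom(\cU,\cS)$ taking~$q$ to~$\pm\det$.

\textup{(b)} The scheme of pointed lines on~$Y$ is~$\P(\cU) \times_Y \P(\cS)$. The line~$\ell = (v,w)$ is the intersection of the quadric threefold~$Y_v = \{z \mid v \subset \cU_z\}$ and the plane~$Y^w = \{z \mid w \subset \cS_z\}$.

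\textup{(c)} We have~$\cS\vert_\ell \cong (w \otimes \cO) \oplus \cO(-1)$. The fibers of~$\cS\vert_\ell$ span a $3$-dimensional space~$E_\ell$, and~$E_\ell/\cS_z = \langle v \otimes w \rangle \subset \cS_z^\perp/\cS_z$ for~$z \in \ell$. Thus the second fundamental form of~$\cS$ along~$\ell$ is an isomorphism
\begin{equation}
\label{eq:second}
\mathrm{II} \colon \cT_{\ell,z} \otimes (\cS_z/w) \xrightarrow{\ \sim\ } \langle v \otimes w \rangle,
\end{equation}
and the cotangent lines~$\cT_{\ell,z}^\vee$ form the bundle~$\cO(1,2)$ on~$\P(\cU_z) \times \P(\cS_z)$.

\textup{(d)} The scheme~$X_2$ is the zero locus of the section~$\tr\vert_\cS$ of~$\cS^\vee$, and it is smooth over~$\ZZ$ of codimension~$2$ in~$Y$. On~$X_2$ we have~$\cU = \cS$, and a line~$(v,w)$ meeting~$X_2$ lies in~$X_2$ if and only if~$v = w$.
\end{lemma}

\begin{proof}
Locally choose an isotropic~$W = \langle e_1,e_2,e_3 \rangle$ with~$\cU = \langle e_1,e_2 \rangle$. The spinor module is~$\wedge^\bullet W$, where~$W$ acts by exterior multiplication and the polar form of~$q$ pairs complementary monomials. Hence
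\begin{equation*}
\cS = \langle e_{12}, e_{123} \rangle, \qquad \cS^\perp = \cS \oplus \langle e_1,e_2,e_{13},e_{23} \rangle = \{s \mid \cU \cdot s \subset \cS\},
\end{equation*}
and~$\cU$ is the annihilator of~$\cS$. This gives~(a). The map~$W \mapsto w = \wedge^3W$ identifies~$\OGr(3,V)$ with~$Q$ and the flags~$\cU_z \subset W$ with~$\P(\cS)$. A line on~$Y$ is a flag~$v \subset W$, and~$E_\ell = (v \wedge W) \oplus \wedge^3W$. This gives~(b) and~(c).

The vanishing of~$\tr\vert_\cS$ means that~$1 \in \cS^\perp$, that is, $\cU = \cS$, that is, $\cU \cdot \cU = 0$. At such a point~$1$ corresponds to the identity map~$\cU \to \cS$, so by~(a) the form~$\tr(v \otimes w)$ is~$\pm\, v \wedge w$. By~(c) the line~$(v,w)$ lies in~$X_2$ if~$v = w$. Otherwise the derivative of~$\tr\vert_\cS$ along it is a nonzero functional with kernel~$w$. These functionals span~$\cS^\vee_z$, which proves smoothness.
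\end{proof}

The schemes~$X_2$ and~$\tX \coloneqq \P_{X_2}(\cS)$ are the adjoint variety and the full flag variety of~$\bG$ over~$\ZZ$. Indeed, this is classical over~$\QQ$. The orbit maps from the flag schemes of~$\bG$ are therefore birational, and they pull ample bundles back to ample bundles. So they are finite birational maps onto normal schemes.

We use Demazure's theorem~\cite{Dem} in the following form. Over any algebraically closed field the tangent bundles of~$Y$, $X_2$, and~$\tX$ have no higher cohomology, and, as group schemes,
\begin{equation}
\label{eq:demazure}
\Aut(Y) = \SO(V), \qquad \Aut(X_2) = \Aut(\tX) = \bG.
\end{equation}

Let~$\cW \subset \wedge^2\SS \otimes \cO_{X_1}$ be the rank~$3$ bundle with~$\P(\cW_w) = Y^w$ for~$w \in X_1 \subset Q$. The map~$\pi$ sends~$\cW_w$ to the line~$w$ and vanishes exactly on~$Y^w \cap X_2$. By Lemma~\ref{lem:spinors}(d) no plane~$Y^w$ lies in~$X_2$, so we get an exact sequence
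\begin{equation}
\label{eq:cayley}
0 \to \cC(1) \to \cW(1) \xrightarrow{\ \pi\ } \cO_{X_1} \to 0, \qquad\text{where}\quad \P_{X_1}(\cC) = \tX.
\end{equation}
The two charts below are integral versions of open parts of the two constructions in~\cite{K}.

\begin{proposition}
\label{prop:family}
The scheme~$\cX$ is smooth over~$\AA^1$. It is~$Y \times \Gm$ over~$t \ne 0$, and its fiber at~$t = 0$ is~$X$. The open sets~$X \setminus X_1$ and~$X \setminus X_2$ are the total spaces of~$\cS^\vee\vert_{X_2}$ and~$\cC(1)$.
\end{proposition}

\begin{proof}
Write~$(\xi : u)$ for a point of~$\P(\wedge^2\SS \oplus V)$. On~$Y$ the isomorphism~$\cS(1) \cong \cS^\vee$ takes~$\pi(\xi)$ to~$\tr\vert_\cS$. Consider the closed subschemes
\begin{align}
\label{eq:chart}
\cX' &= \{ (z,y,t) \mid z \in Y,\ y \in \cS_z^\vee,\ \tr\vert_{\cS_z} = ty \} && \text{of } \{\xi \ne 0\},\\
\notag
\cX'' &= \{ (u,\xi,t) \mid u \in X_1,\ \xi \in \cW(1)_u,\ \pi(\xi) = t \} && \text{of } \{u \ne 0\}.
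\end{align}
They are smooth over~$\AA^1$ by Lemma~\ref{lem:spinors}(d) and~\eqref{eq:cayley}, and they agree with~\eqref{eq:cx} over~$t \ne 0$. Hence they form an open cover of~$\cX$. It remains to set~$t = 0$.
\end{proof}

Over~$\CC$ the dimensions in the next statement are known from~\cite{Pas,PP}.

\begin{proposition}
\label{prop:cohomology}
Over any algebraically closed field~$k$ we have~$h^0(\cT_X) = 22$ and~$h^1(\cT_X) = 1$, and the Kodaira--Spencer class of~$\cX$ at~$t = 0$ is nonzero.
\end{proposition}

\begin{proof}
The blowup~$\hX$ of~$X$ along~$X_1 \sqcup X_2$ is a $\P^1$-bundle over~$\tX$, and the exceptional divisor~$E$ is a union of two disjoint sections. So~$\cT_{\hX}(-\log E)$ is an extension of the pullback of~$\cT_{\tX}$ by~$\cO$. It has~$15$ independent sections and no higher cohomology. Its derived pushforward to~$X$ is the kernel of the map from~$\cT_X$ onto the sum~$\cC(1) \oplus \cS^\vee\vert_{X_2}$ of the normal bundles. Indeed, this can be checked on the blowup of the origin in~$\AA^2$, where the logarithmic tangent bundle is the pullback of~$\cO_{\P^1}(1)^{\oplus 2}$.

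Let~$H_i$ be the hyperplane class of~$X_i$. By Proposition~\ref{prop:family} we have~$\omega_X \cong \cO(-4)$. Adjunction gives~$\det\cC \cong \cO(-3)$, so~$\cC(1) \cong \cC^\vee(-2)$. Therefore
\begin{align}
\label{eq:sections}
H^\bullet(X_2,\cS^\vee) &= H^\bullet(\tX,\cO(H_1)) = H^\bullet(X_1,\cO(1)) = V^\vee,\\
\notag
H^\bullet(X_1,\cC(1)) &= H^\bullet(\tX,\cO(H_2 - 2H_1)) = H^\bullet(\tX,\omega_{\tX/X_2}) = k[-1].
\end{align}
This gives the dimensions.

The image of the Kodaira--Spencer class in~$H^1(X_1,\cC(1))$ is the class of the sequence of normal bundles for~$X_1 \subset X \subset \cX$, which is~\eqref{eq:cayley}. As observed in~\cite[Remark~2.4]{K}, a splitting would embed~$X_1$ into~$Y$ as a quadric. This is impossible, since the lines through a point form a threefold for~$X_1$ and a surface for~$Y$.
\end{proof}

Let~$\fF$ be the stack of smooth proper families with relatively ample anticanonical bundle. It is algebraic and locally of finite type over~$\ZZ$.

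\begin{corollary}
\label{cor:versal}
The morphism~$\AA^1 \to \fF$ given by~$\cX$ is smooth. Its image~$\fM$ is open, and every family in~$\fM$ is \'etale locally of the form~$\cX_a$.
\end{corollary}

\begin{proof}
The source is smooth over~$\ZZ$, and the Kodaira--Spencer map is surjective at every geometric point, by Proposition~\ref{prop:cohomology} and the vanishing of~$H^1(Y,\cT_Y)$.
\end{proof}

\section{The key observation}
\label{sec:key}

We first dispose of projectivity, by an argument going back to Kleiman~\cite{Kl}.

\begin{lemma}
\label{lem:fano}
If a smooth proper scheme over a discrete valuation ring has geometric generic fiber~$X$ or~$Y$, then its geometric special fiber is a Fano variety of Picard number~$1$.
\end{lemma}

\begin{proof}
The special fiber is connected and has second $\ell$-adic Betti number~$1$. Any two nonzero effective divisors on it have positive degree on a common curve, so they are numerically positive multiples of each other. By semicontinuity the anticanonical class contains such a divisor. If~$Z$ is a subvariety of positive dimension, the complement of an affine open set meeting~$Z$ is a divisor that meets~$Z$ without containing it. By induction on dimension~$Z$ has positive anticanonical degree, and the Nakai--Moishezon criterion applies.
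\end{proof}

From now until the end of the proof of Proposition~\ref{prop:dvr}, $R$ is a complete discrete valuation ring with uniformizer~$\varpi$, fraction field~$K$, and algebraically closed residue field~$k$, and~$\fX$ is a smooth proper $R$-scheme with~$\fX_K \cong Y$. The bundle~$\cO(1)$ extends to a line bundle~$L$ on~$\fX$ with~$\omega_{\fX/R} \cong L^{-4}$. It is ample by Lemma~\ref{lem:fano}.

\begin{lemma}
\label{lem:parity}
Every member of the linear system~$|L|$ on~$\fX_k$ is a prime divisor. Over any extension of~$k$, every $3$-dimensional cycle on~$\fX_k$ has even $L$-degree.
\end{lemma}

\begin{proof}
A line on~$Y$ specializes to a cycle of degree~$1$. Hence every nonzero effective divisor is numerically a positive integer multiple of~$L$, and the first claim follows.

The variety~$Y$ has two Schubert threefolds: the quadric~$Y_v$, and the cone swept out by the lines through a point, which has degree~$4$. The Schubert basis is self-dual, so~$c_1(L)^3$ is divisible by~$2$ in the Chow ring of~$\fX_K$. By specialization~\cite[\S20.3]{Ful} the same holds on~$\fX_k$.
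\end{proof}

By a {\sf line} on a polarized projective scheme we mean a genus~$0$ stable map of degree~$1$. It is a map from~$\P^1$, birational onto its image, and its automorphism group scheme is trivial. Stable maps form a proper stack with a projective coarse space over any base~\cite[Theorem~2.8]{AO}. Hence lines and pointed lines are parameterized by projective schemes.

A line on a fiber of~$\fX$ is {\sf free} if the pullback of~$\cT_{\fX/R}$ is globally generated. The evaluation map~$\ev$ from the scheme of pointed lines to~$\fX$ is smooth at free lines~\cite[II.1.7, II.3.5]{Kol}.

Let~$\Lambda$ be the strict henselization of the local ring of~$\fX$ at the generic point of~$\fX_k$. It is an excellent discrete valuation ring with uniformizer~$\varpi$. We write~$F$ for its fraction field, $\kappa = k(\fX_k)^{\mathrm{sep}}$ for its residue field, and~$\eta \in \fX(\Lambda)$ for the tautological point. Let~$\cK$ be the closure of the generic fiber in the $\Lambda$-scheme~$\ev^{-1}(\eta)$, and let~$\psi$ be the line bundle on~$\cK$ formed by the cotangent lines at the marked point. By Lemma~\ref{lem:spinors},
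\begin{equation*}
(\cK_F,\psi) \cong (\P^1_F \times \P^1_F,\ \cO(1,2)).
\end{equation*}

\begin{proposition}
\label{prop:key}
The fiber~$\cK_\kappa$ is geometrically irreducible and contains a free line. The normalization~$P$ of~$\cK$ is a projective bundle~$\P(\cE^\vee)$ over~$\P^1_\Lambda$, where~$\cE$ is the pushforward of~$\psi$, and
\begin{equation*}
\cE_\kappa \cong \cO(2) \oplus \cO(2) \qquad\text{or}\qquad \cE_\kappa \cong \cO(1) \oplus \cO(3).
\end{equation*}
\end{proposition}

These are the two scrolls that appear over~$\CC$ in~\cite{HL}.

\begin{proof}
\emph{Step 1. Every $\kappa$-rational point of~$\cK_\kappa$ is a free line, hence a smooth point of~$\cK$ over~$\Lambda$.}
Such a point is a $k$-morphism~$f \colon \P^1_\kappa \to \fX_k$ that sends~$0$ to the generic point. Each $k$-derivation of~$\kappa$ gives a section of~$f^*\cT_{\fX_k}$. Since~$\kappa$ is separable over~$k(\fX_k)$, these sections span the fiber at~$0$. Thus~$f^*\cT_{\fX_k}$ has no negative summand.

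\emph{Step 2. The bundle~$\psi$ is ample, and every surface in~$\cK_{\bar\kappa}$ has even degree.}
Let~$M \subset \cK_{\bar\kappa}$ be a subvariety of dimension~$d \in \{1,2\}$, and let~$p \colon \cP_M \to M$ be the universal line, with marked section~$\Sigma$. The bundle~$\ev^*L$ is trivial on~$\Sigma$ and has degree~$1$ on the fibers. Hence
\begin{equation*}
\ev^*L \equiv \Sigma + p^*\psi \qquad\text{and}\qquad \psi^d \cdot M = L^{d+1} \cdot \ev_*[\cP_M].
\end{equation*}
For~$d = 1$ this number is positive, because the lines sweep out a surface. The first formula then shows that~$\ev$ contracts only curves contained in~$\Sigma$. So the number is positive for~$d = 2$ as well, and it is even by Lemma~\ref{lem:parity}. Ampleness follows from the Nakai--Moishezon criterion.

\emph{Step 3. The fiber~$\cK_\kappa$ is generically smooth and has at most two components.}
The cycle of~$\cK_{\bar\kappa}$ has degree~$4$, and each reduced component has degree at least~$2$. An $F$-point of~$\cK_F$ specializes to a $\kappa$-point, so by Step~1 some component has multiplicity one. This leaves no room for a multiple component or for a third one.

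\emph{Step 4. The fiber~$\cK_\kappa$ is irreducible.}
One ruling of~$\cK_F$ consists of lines with respect to~$\psi$. Let~$C$ be the normalized closure of its base~$\P^1_F$ in the scheme of lines on~$(\cK,\psi)$. Let~$P \to C$ be the universal line and let~$\rho \colon P \to \cK$ be the evaluation. Then~$\rho$ is an isomorphism over~$F$. It contracts no component of~$P_\kappa$, since each component carries infinitely many distinct lines. By Step~3 the scheme~$\cK$ is normal at the generic points of~$\cK_\kappa$, so~$\rho$ is an isomorphism over them.

Consequently~$C_\kappa$ is generically smooth, and its components correspond to those of~$\cK_\kappa$. It has no embedded points because~$C$ is normal. It is thus a geometrically reduced and connected curve of arithmetic genus~$0$. If it had two components, they would meet transversally at one $\kappa$-point. The smooth fiber of~$P$ over this point has a $\kappa$-point, whose image would lie on both components of~$\cK_\kappa$. This contradicts Step~1. As~$\kappa$ is separably closed, $\cK_\kappa$ is geometrically irreducible, and~$C \cong \P^1_\Lambda$.

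\emph{Step 5. The splitting type.}
Now~$P = \P(\cE^\vee)$, where~$\cE$ is the pushforward of~$\rho^*\psi$. The bundle~$\cE_\kappa$ is nef of rank~$2$ and degree~$4$. Suppose it is~$\cO \oplus \cO(4)$. Then~$\rho$ contracts exactly one curve, the negative section. Its image is a $\kappa$-point~$x$, so~$\cO_{\cK,x}$ is regular by Step~1. The regular schemes~$\Spec\cO_{\cK,x}$ and~$\rho^{-1}(\Spec\cO_{\cK,x})$ are isomorphic in codimension~$1$, so the second has trivial Picard group. This is absurd, since it carries an ample bundle and contains a complete curve. Therefore~$\cE_\kappa$ is ample, $\rho$ is finite, and~$P$ is the normalization of~$\cK$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the notation of~\S\ref{sec:key}. The theorem will be deduced from the following statement.

\begin{proposition}
\label{prop:dvr}
After an extension of~$R$ we have~$\fX \cong \cX_{\varpi^m}$ for some~$m \ge 0$.
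\end{proposition}

An isomorphism~$\fX_K \cong Y$ defines a rational map~$\varphi \colon \fX \dashrightarrow Y_R$. Let~$Z \subset Y_k$ be the closure of the image of the generic point of~$\fX_k$. We begin by choosing~$\varphi$.

\begin{lemma}
\label{lem:git}
After an extension of~$R$, the isomorphism~$\fX_K \cong Y$ can be chosen so that~$Z$ lies in no quadric~$Y_v$ and in no plane~$Y^w$.
\end{lemma}

\begin{proof}
The Pl\"ucker embedding of~$Y$ gives a $K$-point~$\tau$ of~$\P = \P(\wedge^2V \otimes H^0(\fX,L))$. Let~$\SO(V)$ act through the first factor. By the Hilbert--Mumford criterion, a tensor is unstable if and only if its span in~$\wedge^2V$ lies in the sum of the positive weight spaces of a one-parameter subgroup. The span of~$\tau$ is a nonzero subrepresentation, so~$\tau$ is semistable.

By~\cite[Theorem~4]{Se}, the quotient of~$\P^{\mathrm{ss}}$ is projective over~$R$, and closed invariant subsets have closed images in it. Hence the closure of the orbit of~$\tau$ contains a semistable point of~$\P_k$. Choose a discrete valuation of the function field of~$\SO(V)_K$ centered at that point, and extend~$R$ accordingly. After translating~$\tau$ by an element of~$\SO(V)(K)$, we may thus assume that its reduction is semistable.

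The span of this reduction is the linear span of~$Z$. The cone over~$Y_v$ has positive weights for a one-parameter subgroup with weights~$(1,0,0,0,0,0,-1)$ on~$V$. For~$Y^w$ the same holds with~$(1,1,1,0,-1,-1,-1)$. So neither contains~$Z$.
\end{proof}

Fix such a~$\varphi$. It is given by sections of~$L$, and we let~$\fX^\circ \supset \fX_K$ be the complement of their base locus. Since~$Z$ is not a point, Lemma~\ref{lem:parity} shows that the base locus has codimension at least~$2$ in~$\fX_k$.

Let~$\cL$ be the smooth $R$-scheme of free lines contained in~$\fX^\circ$, and let~$\cP \to \cL$ be the universal line. The evaluation map is smooth on free lines, so a general free line avoids the base locus, and~$\cL_k \ne \varnothing$. The scheme
\begin{equation*}
T \coloneqq \cP \times_\fX \Spec\Lambda
\end{equation*}
is open in~$\cK$ and smooth over~$\Lambda$, hence open in~$P$. It contains~$P_F$ and a dense subset of~$P_\kappa$. In particular, $\cP_k$ and~$\cL_k$ are irreducible. The map~$\varphi$ takes each line of~$\cL$ isomorphically onto a line of~$Y$, which gives morphisms
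\begin{equation*}
v \colon \cL \to X_1 \qquad\text{and}\qquad w \colon \cL \to Q.
\end{equation*}

\begin{lemma}
\label{lem:nonconstant}
Neither~$v$ nor~$w$ is constant on~$T_\kappa$.
\end{lemma}

\begin{proof}
Suppose~$v$ is constant on~$T_\kappa$. The generic fiber of~$\cP_k \to \fX_k$ is geometrically integral, so the affine coordinates of~$v$ come from rational functions on~$\fX_k$. Such a function is constant on a general line. If it were nonconstant on~$\fX_k$, a general line would meet its divisors of zeros and poles and avoid their intersection, a contradiction. So~$v$ is constant on~$\cL_k$ and~$Z \subset Y_v$, contrary to Lemma~\ref{lem:git}. The same argument applies to~$w$.
\end{proof}

Let~$U$ and~$S$ be the fibers of~$\cU$ and~$\cS$ at~$\varphi(\eta) \in Y(\Lambda)$. They are free $\Lambda$-modules of rank~$2$, and~$(v,w)$ identifies~$P$ with~$\P(U) \times \P(S)$ over~$F$.

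\begin{lemma}
\label{lem:scroll}
Either~$P = \P(U) \times \P(S)$, in which case we put~$m = 0$, or there are~$m \ge 1$ and a perfect bilinear form~$g \in U^\vee \otimes S^\vee$ with the following properties. The scheme~$T$ is open in the hypersurface
\begin{equation}
\label{eq:scroll}
\{ (v,w,y) \mid g(v,w) = \varpi^m y \}
\end{equation}
in the total space of~$\cO(1,1)$ over~$\P(U) \times \P(S)$, and for a suitable identification~$\psi\vert_T \cong \cO(1,2)$,
\begin{equation}
\label{eq:h0}
H^0(P,\psi) = U^\vee \otimes \Sym^2S^\vee + y \cdot S^\vee.
\end{equation}
The form~$g$ may be multiplied by a unit and changed by any multiple of~$\varpi^m$.
\end{lemma}

\begin{proof}
The birational map from the base~$\P^1_\Lambda$ of~$P$ to~$\P(S)$ is nonconstant on the special fiber, hence is an isomorphism. The map~$v$ is then given by a homomorphism
\begin{equation*}
j \colon U^\vee \otimes \cO_{\P(S)} \to \cE(-2),
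\end{equation*}
invertible over~$F$, which we scale to be nonzero modulo~$\varpi$. By Lemma~\ref{lem:nonconstant} its reduction is injective on global sections. If~$\cE_\kappa(-2)$ is trivial, $j$ is an isomorphism, and we are in the first case.

Otherwise~$\cE_\kappa(-2) \cong \cO(-1) \oplus \cO(1)$, and the reduction of~$j$ is a surjection onto~$\cO(1)$. The determinant of~$j$ is a constant, say a unit times~$\varpi^m$, so locally~$j = \operatorname{diag}(1,\varpi^m)$. The kernel of~$j$ modulo~$\varpi^m$ is therefore a line subbundle~$\cO(-1) \subset U^\vee \otimes \cO$. It is given by a perfect bilinear form modulo~$\varpi^m$. Let~$g$ be any lift and put~$y = \varpi^{-m} j \circ g$. The local form of~$j$ shows that the sequence
\begin{equation*}
0 \to \cO(-1) \xrightarrow{\ (g,\,-\varpi^m)\ } (U^\vee \otimes \cO) \oplus \cO(-1) \xrightarrow{\ (j,\,y)\ } \cE(-2) \to 0
\end{equation*}
is exact. Its twist by~$\cO(2)$ gives~\eqref{eq:h0}. It also identifies~\eqref{eq:scroll} with the complement in~$P$ of the base locus of the pencil~$j$. This base locus is the negative section of~$P_\kappa$. It has codimension~$2$ in~$P$, so~$v$ is undefined at all its points, and it is disjoint from~$T$.
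\end{proof}

In the next two lemmas we assume~$m \ge 1$ and put~$A = R/\varpi^m$. By~\eqref{eq:scroll}, the scheme~$T_A$ is open and schematically dense in a line bundle of degree~$2$ over the graph of an isomorphism
\begin{equation*}
\gamma_\eta \colon \P(U)_A \xrightarrow{\ \sim\ } \P(S)_A.
\end{equation*}
We will show that~$\gamma_\eta$ is multiplication by a constant spinor.

\begin{lemma}
\label{lem:smooth}
After removing a proper closed subset of~$\cL_k$ from~$\cL$, the maps~$v$ and~$w$ are nonconstant on every component of every geometric fiber of~$\ev \colon \cP_k \to \fX_k$.
\end{lemma}

\begin{proof}
Let~$\ell \in \cL(k)$ have normal bundle~$N$, and for~$x \in \ell$ let~$\lambda_x \in H^0(\cO_\ell(1))$ be an equation of~$x$. The tangent space at~$(\ell,x)$ to the fiber of~$\ev$ is~$\lambda_x \cdot H^0(N(-1)) \subset H^0(N)$. For~$n \in H^0(N(-1))$ consider the linear map
\begin{equation*}
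H^0(\cO_\ell(1)) \to \cT_{X_1,v(\ell)}, \qquad \lambda \mapsto dv(\lambda n).
\end{equation*}
It sends~$\lambda_x$ into the tangent direction of the line~$\P(\cU_{\varphi(x)}) \subset X_1$. These directions are distinct for distinct~$x$, so the map cannot have rank~$1$. Thus the vanishing of~$dv$ on the fiber of~$\ev$ at~$(\ell,x)$ does not depend on~$x$. The same holds for~$dw$, using the lines~$\P(\cS_{\varphi(x)}) \subset Q$. Both differentials are nonzero on~$T_\kappa$ by~\eqref{eq:scroll}. We remove the lines where one of them vanishes.
\end{proof}

Let~$\fV = \ev(\cP) \subset \fX^\circ$. It is open, and~$\fV_k$ contains a complete curve. Every divisor on~$\fX_k$ meets this curve, so~$\fX_k \setminus \fV_k$ has codimension at least~$2$. By flatness and induction on the length of~$A$,
\begin{equation}
\label{eq:functions}
H^0(\fV_A,\cO) = A.
\end{equation}

We will use the following descent principle twice. Let~$W \to \fV_A$ be smooth and surjective, and let~$h \colon W \to I$ be a morphism to a separated $\fV_A$-scheme. \emph{If~$h$ factors through a section of~$I$ after base change to~$\Lambda_A$, then it factors through a section of~$I$ over~$\fV_A$.} Indeed, $\Spec\Lambda_A \to \fV_A$ is schematically dominant and remains so after flat base change. Hence the two pullbacks of~$h$ to~$W \times_{\fV_A} W$ agree.

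\begin{lemma}
\label{lem:spinor}
There is a point~$s \in \Omega(A)$ which lies in~$\varphi^*\cS^\perp$ on~$\fV_A$ and induces~$\gamma_\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1. Extending~$\gamma_\eta$.}
Consider triples of lines of~$\cL_A$ through a point~$x$ of~$\fV_A$, with pairwise distinct values~$v_i$ of~$v$ and pairwise distinct values~$w_i$ of~$w$. By Lemma~\ref{lem:smooth} they form a smooth cover of~$\fV_A$. A triple determines a unique isomorphism~$\P(\cU_{\varphi(x)}) \to \P(\cS_{\varphi(x)})$ with~$v_i \mapsto w_i$, and over~$\Lambda_A$ this is~$\gamma_\eta$. By descent~$\gamma_\eta$ extends to~$\fV_A$.

By Lemma~\ref{lem:spinors}(a) the extension is a line subbundle~$\cN \subset \varphi^*(\cS^\perp/\cS)$ on which~$q$ vanishes nowhere. In particular, $\cN^2$ is trivial. Let~$\cF \subset \varphi^*\cS^\perp$ be the preimage of~$\cN$. On each line~$\cF$ is an extension of~$\cO$ by~$\cO \oplus \cO(-1)$. Thus the spaces~$\Pi_\ell = H^0(\ell,\cF)$ form a subbundle~$\Pi \subset \SS \otimes \cO_{\cL_A}$ of rank~$2$. For~$x \in \ell$ we have~$\Pi_\ell \subset \cF_x$ and an exact sequence
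\begin{equation}
\label{eq:pi}
0 \to w(\ell) \to \Pi_\ell \to \cN_x \to 0.
\end{equation}

\emph{Step 2. The planes~$\Pi_\ell$ for~$\ell \in T_A$ have a common vector.}
Choose~$b \in \cF_\eta \subset \SS \otimes \Lambda_A$ mapping to a generator of~$\cN_\eta$. By~\eqref{eq:pi} there is a unique section~$\sigma$ of the line bundle~$S/w \cong \cO(0,1)$ on~$T_A$ such that~$b + \sigma \in \Pi/w$. We claim that~$\sigma$ is a linear form in~$w$.

The ring~$\Lambda_A$ is ind-\'etale over~$\fV_A$, so~$b$ is a germ of a section of~$\cF$ and has a differential~$db$. Work locally on~$T_A$, and lift~$\sigma$ to~$S$. The vector~$b(\eta) + \sigma$ is a constant section of~$\cF$ along the line~$\ell$. On the first order neighborhood of the marked point we can write it as~$fb + \sigma'$, where~$f$ is a function with value~$1$ and~$\sigma'$ is a section of~$\varphi^*\cS$ with value~$\sigma$. Differentiating along a tangent vector~$\partial$ of~$\ell$, we get
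\begin{equation}
\label{eq:derivative}
\mathrm{II}(\partial \otimes \sigma) = -db(\partial) \qquad\text{in } (\SS \otimes \Lambda_A)/\cF_\eta.
\end{equation}

View both sides as vector valued sections of~$\psi$ on~$T_A$. A cotangent vector of~$\fX$ at~$\eta$ defines a section of~$\psi$ on all of~$\cK$. So the components of the right side are restrictions of elements of~\eqref{eq:h0}. On the left, \eqref{eq:second} is an isomorphism of line bundles on~$T$, and~$H^0(T,\cO) = \Lambda$. So the left side is~$\sigma \cdot (v \otimes w)$ up to a unit of~$\Lambda$.

Choose bases of~$U_A$ and~$S_A$ in which~$\gamma_\eta$ is the identity. Then~$\cN_\eta$ consists of scalar matrices, and~$v = w = (w_0 : w_1)$ on~$T_A$. The off-diagonal entries of~$v \otimes w$ are~$\pm w_0^2$ and~$\pm w_1^2$. Taking an off-diagonal entry is a functional on the direct summand~$S_A^\perp/\cF_\eta$ of~$(\SS \otimes \Lambda_A)/\cF_\eta$. Hence~\eqref{eq:derivative} and~\eqref{eq:h0} give
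\begin{equation*}
\sigma w_i^2 = c_i(w) + y\, l_i(w), \qquad i = 0,1,
\end{equation*}
with cubic forms~$c_i$ and linear forms~$l_i$ over~$\Lambda_A$. By schematic density of~$T_A$, the identity
\begin{equation*}
w_1^2(c_0 + y l_0) = w_0^2(c_1 + y l_1)
\end{equation*}
holds in the polynomial ring~$\Lambda_A[w_0,w_1,y]$. Comparing monomials, we find~$l_0 = l_1 = 0$ and~$c_i = w_i^2 l$ for a linear form~$l$. Thus~$\sigma = l$, as claimed.

Since~$H^0(\P(S)_A, S/w) = S_A$, the section~$\sigma$ comes from a vector~$\sigma_0 \in S_A$. The vector~$s_\eta = b + \sigma_0$ lies in~$\Pi$ on all of~$T_A$.

\emph{Step 3. The common vector is constant up to scale.}
Consider pairs~$\ell_1,\ell_2$ of lines through a point~$x$ of~$\fV_A$ with~$w(\ell_1) \ne w(\ell_2)$. They again form a smooth cover of~$\fV_A$. By~\eqref{eq:pi} the planes~$\Pi_{\ell_1}$ and~$\Pi_{\ell_2}$ span~$\cF_x$, and their intersection maps isomorphically onto~$\cN_x$. This intersection is a point of~$\Omega$, and over~$\Lambda_A$ it equals~$[s_\eta]$. By descent we obtain a morphism~$\fV_A \to \Omega$. As~$\Omega$ is affine, \eqref{eq:functions} shows that it factors through a point~$s \in \Omega(A)$. By construction~$s$ lies in~$\cF$ and generates~$\cN$.
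\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dvr}]
Let~$m$ be as in Lemma~\ref{lem:scroll}. If~$m \ge 1$, the map~$\SO(V)(R) \to \Omega(A)$ is surjective by~\eqref{eq:omega} and Hensel's lemma, so we may assume~$s = [1]$ in Lemma~\ref{lem:spinor}. Thus, for any~$m$, the section~$\tr$ of~$\varphi^*\cS^\vee$ is divisible by~$\varpi^m$. By~\eqref{eq:chart}, $\varphi$ lifts to a morphism
\begin{equation*}
\varphi' \colon \fX^\circ \to \cX'_{\varpi^m}.
\end{equation*}
Let~$M$ be the special fiber of the target, so~$M = Y$ if~$m = 0$ and~$M = X \setminus X_1$ otherwise. Let~$Z' \subset M$ be the closure of~$\varphi'(\fX^\circ_k)$. We show that~$Z' = M$.

A line in~$X \setminus X_1$ is a line~$\ell \subset X_2$ together with an element of~$H^0(\ell,\cS^\vee) = E_\ell^\vee$. The lines through a point over~$z \in X_2$ therefore form an $\AA^1$-bundle over~$\P(\cS_z)$. So in both cases the scheme of pointed lines is smooth over~$M$ with geometrically irreducible fibers.

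Any two points of~$M$ are joined by a chain of lines. This is standard for the homogeneous varieties~$Y$ and~$X_2$. In~$X \setminus X_1$, going out and back along two lines over~$\ell = (w,w)$ translates a point of~$\cS_z^\vee$ by an arbitrary functional vanishing on~$w$, and such functionals span~$\cS_z^\vee$.

Next, $T_\kappa$ dominates the variety of lines through the image of~$\eta$ in~$M(\kappa)$. For~$m = 0$ this is Lemma~\ref{lem:scroll}. For~$m \ge 1$, split the projection~$S^\perp \to \Hom(U,S)$ over~$\Lambda$. Since~$1$ induces~$\gamma_\eta$, the form~$\tr(v \otimes w)$ defines the graph of~$\gamma_\eta$ modulo~$\varpi^m$, and we may take it as~$g$. The map~$\varphi'$ sends the line~$(v,w,y)$ to~$\ell = (v,w)$ with the functional~$\varpi^{-m}\tr\vert_{E_\ell}$, whose value on~$v \otimes w$ is~$y$. As~$(w,y)$ are coordinates on~$T_\kappa$, dominance follows.

Hence~$Z'$ contains all lines through its geometric generic point. By flatness of the scheme of pointed lines, it contains all lines through any of its points. Therefore~$Z' = M$.

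We finish by the argument of Matsusaka and Mumford~\cite{MM}. The local rings of~$\fX$ and~$\cX_{\varpi^m}$ at the generic points of their special fibers are discrete valuation rings of the same field. One dominates the other, so they coincide. The two regular schemes are thus isomorphic in codimension~$1$ and have the same anticanonical ring. Each is the projective spectrum of that ring.
\end{proof}

Now we prove the theorem. The locus in~$\fM$ where the fiber is~$Y$ is the image of~$\Gm \subset \AA^1$, so it is open and dense in~$\fM$. Any point of the closure of~$\fM$ in~$\fF$ is therefore the special fiber of a family over a discrete valuation ring with geometric generic fiber~$Y$. After extending the ring, Proposition~\ref{prop:dvr} shows that this point is in~$\fM$. So~$\fM$ is open and closed in~$\fF$.

Let~$\fX \to B$ be smooth and proper, and let~$B' \subset B$ be the set of points with geometric fiber~$X$ or~$Y$. We claim that~$B'$ is open and closed. The claim is local on~$B$, and by noetherian approximation we may assume~$B$ noetherian. The locus of Fano fibers is open, and~$B'$ is open and closed in it. By Lemma~\ref{lem:fano} this locus contains all specializations of points of~$B'$, hence the closure of~$B'$. This proves the claim. If~$B$ is connected and~$B' \ne \varnothing$, then~$B' = B$, and Corollary~\ref{cor:versal} completes the proof. \qed

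\begin{remark}
Lemma~\ref{lem:fano} uses that the total space is a scheme. We make no claim about families of algebraic spaces, or complex analytic families, with a non-projective fiber.
\end{remark}

\section{Proof of Theorem~\ref{thm:stack}}

We use the following properties of~$\cG$, from the main theorem of~\cite{MRR}. It is smooth over~$\AA^1$, equals~$\SO(V)$ over~$t \ne 0$, and has central fiber~$\bG \ltimes (\mathfrak{so}(V)/\mathfrak{g})$, where~$\mathfrak{g}$ is the Lie algebra of~$\bG$. If~$a$ is a nonzerodivisor on~$B$ with zero scheme~$D$, then
\begin{equation}
\label{eq:neron}
\cG_a(B) = \{ g \in \SO(V)(B) \mid g\vert_D \in \bG(D) \}.
\end{equation}
By~\eqref{eq:omega}, the map~$\theta \mapsto \tr \circ\, \theta\vert_V$ identifies~$\mathfrak{so}(V)/\mathfrak{g}$ with~$V^\vee$.

The coordinates in~\eqref{eq:cx} span the submodule~$t \cdot \wedge^2\SS^\vee[t] + \tr \wedge\, \SS^\vee[t]$ of~$\wedge^2\SS^\vee[t]$. It is preserved by~$\cG$, so the action of~$\SO(V)$ on~$Y$ extends to an action of~$\cG$ on~$\cX$. The group~$\Gm$ acts compatibly by~$((\xi : u),t) \mapsto ((\lambda\xi : u),\lambda t)$. We obtain a morphism of groupoids
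\begin{equation*}
\Theta \colon \Gm \times \cG \to \AA^1 \times_\fM \AA^1.
\end{equation*}
Both sides are schemes smooth over the first copy of~$\AA^1$, the right side by Corollary~\ref{cor:versal}. To show that~$\Theta$ is an isomorphism it is enough to check its geometric fibers over this~$\AA^1$.

Note that~$X \not\cong Y$, since~$H^1(X,\cT_X) \ne 0$. So over~$t \ne 0$ the fiber of the right side is~$\Gm \times \Aut(Y)$, and~\eqref{eq:demazure} applies. Over~$t = 0$ the fiber is reduced and the second projection vanishes at all its points. This fiber is therefore~$\Aut(X)$, which is in particular smooth.

Consider the action on~$X \setminus X_1$, the total space of~$\cS^\vee\vert_{X_2}$. The group~$\bG$ acts naturally, and~$\Gm$ rescales the fibers with weight~$-1$. By~\eqref{eq:chart}, an element~$1 + t\theta + \dots$ of~$\cG$ adds~$\tr \circ\, \theta$ to~$y$. So~$V^\vee$ acts by translations, through the isomorphism~\eqref{eq:sections}. Hence~$\Theta$ embeds~$(\bG \times \Gm) \ltimes V^\vee$ as a closed subgroup of~$\Aut(X)$. It has dimension~$22$, so by Proposition~\ref{prop:cohomology} it is the identity component.

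The only closed orbit of this subgroup is~$X_1$, so every automorphism of~$X$ preserves~$X_1$ and lifts to~$\Bl_{X_1}(X)$. The second extremal contraction of this blowup is the $\P^2$-bundle over~$X_2$ compactifying~$\cS^\vee$. The automorphism therefore descends to~$X_2$, and by~\eqref{eq:demazure} we can make it trivial on~$X_2$ using~$\bG$. It is then affine linear on the fibers of~$\cS^\vee$, and we can make it linear using~$V^\vee$. The induced automorphism of~$\tX$ over~$X_2$ is trivial by~\eqref{eq:demazure}, so what remains is a scalar. We conclude that
\begin{equation}
\label{eq:aut}
\Aut(X) = (\bG \times \Gm) \ltimes V^\vee
\end{equation}
in every characteristic; compare~\cite[Theorem~1.11]{Pas} for the complex case.

Thus~$\Theta$ is an isomorphism, which is the first assertion of the theorem. It presents~$\fM$ as the quotient of~$\AA^1$ by the groupoid~$\Gm \ltimes \cG$, that is, as the classifying stack of~$[\cG/\Gm]$ over~$[\AA^1/\Gm]$. Finally, $\fM$ is connected, and we have seen that it is open and closed in~$\fF$. \qed

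\section{Blowups and forms}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Both groupoids satisfy \'etale descent on~$B$, since the anticanonical bundles are ample. Work locally, with~$D = \{a = 0\}$. By Theorems~\ref{thm:main} and~\ref{thm:stack}, every family with degeneration scheme~$D$ is locally isomorphic to~$\cX_a$. The equation~$\lambda a = a$ forces~$\lambda = 1$, so its automorphism group is~\eqref{eq:neron}.

The pair~$(Y \times B,\, X_2 \times D)$ has the same automorphism group. Indeed, by~\eqref{eq:sections} the kernel of~$\SS^\vee \to H^0(X_2,\cS^\vee)$ is spanned by~$\tr$, compatibly with base change. So the stabilizer of~$X_2$ in~$\SO(V)$ fixes~$[1] \in \Omega$, and it equals~$\bG$ by~\eqref{eq:omega}. The two automorphism groups are matched through their action on~$Y \times (B \setminus D)$, which does not depend on the choice of~$a$. Hence the local equivalences glue.

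The map~$Y \times B \dashrightarrow \cX_a$ is given by~$(a\xi : \pi(\xi))$, and its base scheme is~$X_2 \times D$. The inverse is given by~$\xi$, and the chart~$\cX''$ shows that its base scheme is~$X_1 \times D$. Since~$a$ is a nonzerodivisor, the blowups of these two base schemes both equal the schematic closure of the graph over~$B \setminus D$. This description is invariant under~\eqref{eq:neron}, so it descends.
\end{proof}

We end with some consequences over particular bases.

\begin{corollary}
\textup{(a)} Let~$R$ be a strictly henselian discrete valuation ring with uniformizer~$\varpi$. The smooth proper $R$-schemes with a geometric fiber~$X$ or~$Y$ are~$X_R$ and~$\cX_{\varpi^m}$ for~$m \ge 0$, and they are pairwise non-isomorphic. In particular, $X$ has no smooth specialization other than itself in any characteristic.

\textup{(b)} The schemes~$\cX_N$ for~$N \ge 1$ are pairwise non-isomorphic smooth projective models of~$Y_\QQ$ over~$\ZZ$. The fiber of~$\cX_N$ at a prime~$p$ is~$X$ if and only if~$p$ divides~$N$.

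\textup{(c)} Over any field, isomorphism classes of forms of~$X$ correspond bijectively to isomorphism classes of octonion algebras.
\end{corollary}

\begin{proof}
Parts~(a) and~(b) follow from Theorems~\ref{thm:main} and~\ref{thm:stack}, because the ideal~$(a)$ is an invariant of~$\cX_a$, and over a domain it determines~$\cX_a$. For~(c), forms of~$X$ are torsors under the smooth group~\eqref{eq:aut}. The group~$\Gm$ and the twists of the vector space~$V^\vee$ have trivial first Galois cohomology. So these torsors are classified by~$H^1(-,\bG)$, as are octonion algebras.
\end{proof}

\end{document}
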